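\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\e}{\epsilon}
\newcommand{\cl}{\mathfrak{b}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\pp}{\mathsf{p}}

\begin{document}

\title[Multi-point Lyapunov exponents for general noise]{Multi-point Lyapunov exponents of the Stochastic Heat Equation with general noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

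\begin{abstract}
We determine the multi-point Lyapunov exponents of the Stochastic Heat Equation on $\R^d$ for all real powers and arbitrary spacetime endpoints. Among the Gaussian noises that are white in time, stationary in space and admit a square integrable solution, our formula holds if and only if the noise is mixing in space. Its only input is the one-point exponent. For positive powers and a common source, it reduces to finitely many convex programs indexed by trees. A theorem of Lin is the case of positive integer powers, a single time and one-dimensional spacetime white noise. The proof uses no exact formula.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Stochastic Heat Equation (SHE) in an arbitrary dimension $d\ge1$,
\[
\partial_tZ=\tfrac12\Delta Z+\xi Z .
\]
Here $\xi$ is a centered Gaussian noise on $\R\times\R^d$ with
\[
\E[\xi(t,x)\xi(s,y)]=\delta(t-s)R(x-y),\qquad R(x)=\hat\mu(x):=\int e^{\mathbf ik\cdot x}\mu(dk),
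\]
where $\mu$ is a nonzero symmetric tempered measure. The function $\log Z$ is the Hopf--Cole solution of the Kardar--Parisi--Zhang (KPZ) equation and the free energy of a directed polymer.

For $d=1$ and $R=\delta$, Lin \cite{Lin} found the exponential growth rate of $\E[\prod_iZ(Tt,Tx_i)^{m_i}]$ for delta initial data and positive integers $m_i$. We solve this problem for all real $m_i$ under the two conditions
\begin{gather}
\iint\frac{\mu(dk)\,\mu(dk')}{(1+|k|^2)(1+|k+k'|^2)}<\infty, \tag{A}\label{A}\\
\lim_{|x|\to\infty}\int e^{\mathbf ik\cdot x-|k|^2}\mu(dk)=0. \tag{M}\label{M}
\end{gather}
Condition \eqref{A} is necessary for the solution to have a second moment; see Appendix \ref{app:mom}. For $R\ge0$ it is equivalent to Dalang's condition $\int(1+|k|^2)^{-1}\mu(dk)<\infty$. Condition \eqref{M} says that the noise is mixing in space, and it holds whenever $\mu$ has a density. Examples are spacetime white noise and fractional noise with Hurst index $H>1/4$ in $d=1$, the Riesz kernels $|x|^{-\beta}$ with $0<\beta<2\wedge d$, and all continuous covariances that vanish at infinity.

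\subsection{Main result}
Let $\U$ be the set of $u=(s,y;t,x)$ with $s<t$ and $x,y\in\R^d$. We view $u$ as a spacetime segment, and write $|u|:=t-s$ and $\pp(u):=-|x-y|^2/(2|u|)$. Let $Z(u)$ be the value at $(t,x)$ of the It\^o solution started from $\delta_y$ at time $s$. Set $Z_T(u):=Z(Tu)$ and $h_T:=T^{-1}\log Z_T$.

\begin{theorem}\label{thm:main}
Assume \eqref{A} and \eqref{M}. For all $n\ge1$, $\vec u\in\U^n$ and $\vec m\in\R^n$,
\begin{equation}\label{eq:main}
\lim_{T\to\infty}\frac1T\log\E\Big[\prod_{i=1}^nZ_T(u_i)^{m_i}\Big]=\gamma_1(\vec u,\vec m).
\end{equation}
If all $m_i>0$, then $\gamma_1=\gamma_2$. If in addition $u_i=(0,0;t_i,x_i)$ for all $i$, then $\gamma_1=\gamma_2=\gamma_3=\gamma_4$. More generally, for every Lipschitz $f:\R^n\to\R$,
\begin{equation}\label{eq:laplace}
\Gamma_T:=\frac1T\log\E\big[e^{Tf(h_T(u_1),\dots,h_T(u_n))}\big]\ \longrightarrow\ \Gamma:=\sup_\rho\big\{f(\hh_\rho(u_1),\dots,\hh_\rho(u_n))-\cI(\rho)\big\}.
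\end{equation}
The objects $\hh_\rho$, $\cI$ and $\gamma_1,\dots,\gamma_4$ are defined in \eqref{eq:hrho}--\eqref{eq:g4}.
\end{theorem}

The noise enters these objects only through the one-point exponent
\[
\lambda(m):=\lim_{t\to\infty}t^{-1}\log\E[Z(0,0;t,0)^m],\qquad m\in\R .
\]
This limit exists by Lemma \ref{lem:mom}, and it is a finite convex function with $\lambda(0)=0$. Put
\[
\lambda_0:=\lambda'(0-),\qquad \Lambda(m):=\lambda(m)-\lambda_0m\ge0,\qquad I(a):=\sup_{m\in\R}\{ma-\Lambda(m)\}.
\]
A \emph{path} is an $H^1$ map from a compact time interval to $\R^d$. We write $\eta\sim u$ if the path $\eta$ joins the two endpoints of $u$. A \emph{network} is a Borel function $\rho:\R\times\R^d\to[0,\infty)$ that vanishes off the graphs of finitely many paths and has $\|\rho\|:=\int\sum_x|\rho(\tau,x)|\,d\tau<\infty$. Define
\begin{gather}
\hh_\rho(u):=\sup_{\eta\sim u}\int_s^t\Big(\lambda_0+\rho(\tau,\eta(\tau))-\tfrac12|\dot\eta(\tau)|^2\Big)d\tau,\qquad \cI(\rho):=\int\sum_xI(\rho(\tau,x))\,d\tau,\label{eq:hrho}\\
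\gamma_1:=\sup_\rho\Big\{\sum_{i=1}^nm_i\hh_\rho(u_i)-\cI(\rho)\Big\}.\label{eq:g1}
\end{gather}
Suprema over $\rho$ always run over all networks.

For $\cl\subset\{1,\dots,n\}$ write $m_\cl:=\sum_{i\in\cl}m_i$. The \emph{clusters} of paths $\eta_1,\dots,\eta_n$ at time $\tau$ are the nonempty sets of the form $\{i:\eta_i(\tau)\text{ is defined and equals }x\}$. Set
\begin{equation}\label{eq:g2}
\gamma_2:=\sup_{\eta_i\sim u_i}\cA(\vec\eta),\qquad \cA(\vec\eta):=\int\sum_{\text{clusters $\cl$ at time }\tau}\lambda(m_\cl)\,d\tau-\sum_{i=1}^n\frac{m_i}2\int|\dot\eta_i|^2d\tau .
\end{equation}
A \emph{tree} $\cT$ is a family of nonempty subsets of $\{1,\dots,n\}$, containing the singletons, in which any two members are nested or disjoint. Set
\begin{align}
\gamma_3&:=\max_\cT\ \sup\Big\{\sum_{\cl\in\cT}\Big(\tau_\cl\lambda(m_\cl)-\frac{m_\cl|z_\cl|^2}{2\tau_\cl}\Big):\ \sum_{\cl\ni i}(\tau_\cl,z_\cl)=(t_i,x_i)\text{ for all }i\Big\},\label{eq:g3}\\
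\gamma_4&:=\max_\cT\ \inf\Big\{\sum_{i=1}^n(t_i\alpha_i+x_i\cdot\beta_i):\ \sum_{i\in\cl}\alpha_i\ge\lambda(m_\cl)+\frac{|\sum_{i\in\cl}\beta_i|^2}{2m_\cl}\text{ for all }\cl\in\cT\Big\}.\label{eq:g4}
\end{align}
Here $\tau_\cl\ge0$, $\alpha_i\in\R$ and $z_\cl,\beta_i\in\R^d$. We read $|z|^2/0$ as $0$ if $z=0$ and as $\infty$ otherwise.

The mixing hypothesis cannot be weakened.

\begin{theorem}\label{thm:nec}
Suppose that \eqref{A} holds and \eqref{M} fails. Then there are a positive integer $m$ and a point $x\in\R^d$ such that, with $u_1=(0,0;1,0)$ and $u_2=(0,x;1,x)$,
\[
\limsup_{T\to\infty}\frac1T\log\E[Z_T(u_1)^mZ_T(u_2)^m]>\gamma_1(\vec u,(m,m)).
\]
\end{theorem}

In the following cases the variational problem can be simplified further.

\begin{cor}\label{cor:explicit}
Assume \eqref{A} and \eqref{M}. Let $u_i=(0,0;t,x_i)$ and let the $m_i$ be positive reals.

(a) For $n=2$, put $\kappa:=\lambda(m_1+m_2)-\lambda(m_1)-\lambda(m_2)$ and $\bar m:=m_1m_2/(m_1+m_2)$. Then
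\[
\gamma_1=\begin{cases}
t\lambda(m_1+m_2)-\dfrac{|m_1x_1+m_2x_2|^2}{2t(m_1+m_2)}-\sqrt{2\kappa\bar m}\,|x_1-x_2|&\text{if }\bar m|x_1-x_2|^2\le2\kappa t^2,\\[3mm]
t\lambda(m_1)+t\lambda(m_2)-\dfrac{m_1|x_1|^2+m_2|x_2|^2}{2t}&\text{otherwise.}
\end{cases}
\]

(b) For $d=1$, $R=\delta$ and $x_1<\dots<x_n$,
\begin{equation}\label{eq:white}
\gamma_1=\inf\Big\{\sum_{i=1}^n\Big(\frac{m_it}2b_i^2+m_ix_ib_i+\frac{(m_i^3-m_i)t}{24}\Big):\ b_i-b_{i+1}\ge\frac{m_i+m_{i+1}}2,\ 1\le i<n\Big\}.
\end{equation}
\end{cor}

For integer $m_i$, formula \eqref{eq:white} is the second of the three expressions in \cite[Theorem 1.1]{Lin}. We can also treat function-valued initial data, including flat data.

\begin{cor}\label{cor:data}
Assume \eqref{A} and \eqref{M}, and let $\varphi:\R^d\to\R$ be Lipschitz. Then \eqref{eq:main} holds for all $\vec m\in\R^n$ when $Z_T(u_i)$ and $\hh_\rho(u_i)$ are replaced by
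\[
Z^\varphi_{T,i}:=T^d\int Z_T(0,y;t_i,x_i)e^{T\varphi(y)}dy\qquad\text{and}\qquad\sup_y\{\varphi(y)+\hh_\rho(0,y;t_i,x_i)\}.
\]
\end{cor}

\subsection{Proof idea}
With real powers there is no replica representation, so we optimize over the environment. The environment can raise the growth rate along a path from $\lambda_0$ to $\lambda_0+a$ at a cost $I(a)$ per unit time. A network records these choices, and each polymer then follows its best route. Positive powers favor large values of $\rho$, while negative powers penalize a network that their polymers can use.

We first take $R$ continuous and compactly supported. Along subsequences, the field $h_T$ then satisfies a Large Deviation Principle (LDP) with some unknown rate function $J$.

\subsubsection{Upper bound}
Short separated segments see essentially independent noise, so their costs under $J$ add up. A supermartingale argument attaches to every field of finite rate a density along each path. Restricting this density to $n$ geodesics gives a network that has the same values at the $u_i$ and no larger cost.

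\subsubsection{Lower bound}
Given a network $\rho$, additivity produces a field of cost at most $\cI(\rho)$ whose density is at least $\rho$. Any further density would cost more, so this field is $\hh_\rho$.

\subsubsection{General noise}
Gaussian interpolation bounds the effect of changing $R$ by the overlap of two polymers under a tilted law. We show that this effect is small, uniformly in $T$, when high frequencies or long-range correlations are removed. Condition \eqref{M} is used only to remove the latter.

\subsection{Discussion}
The upper bound in \cite{Lin} comes from a contour integral that is specific to one-dimensional white noise. The lower bound there uses integer powers, the FKG inequality, and the optimal clusters that Tsai \cite{Ts} introduced for high moments. For the same noise, Ganguly and Hegde \cite{GH} obtained sharp upper tails from the KPZ line ensemble, and it is noted in \cite{Lin,LT} that their method should give the fixed-time exponents for positive real powers. Corollary \ref{cor:explicit}(b) was therefore expected. The main point of Theorem \ref{thm:main} is that integrability is needed only to evaluate $\lambda$. We do not compute $\lambda$ for other noises, and for powers of mixed sign our formula remains infinite dimensional.

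Networks are the planted networks of Das, Dauvergne and Vir\'ag \cite{DDV}, who derived the upper tail LDP of the directed landscape from one-point tails. We borrow two ideas from that paper: adding the costs of separated segments, and using strict monotonicity of the cost in the lower bound. Related LDPs were proved by Verges \cite{Ve} for first passage percolation, and by Agarwal \cite{Ag} for planar last passage percolation, with a discussion of lattice polymers. Those models have independent weights. Here the environment may be a random distribution with long-range correlations of either sign.

For integer powers, the moments are heat kernels of many-body Schr\"odinger operators. In that setting \eqref{eq:g2} is a time-dependent form of the Agmon action used by Carmona and Simon \cite{CS} to describe the decay of ground states.

\subsection{Literature Review}
For one-dimensional white noise, the one-point exponents were obtained for integer powers in \cite{Ch,CG} and for positive real powers in \cite{DT,GL}. Lin and Tsai \cite{LT} proved a multi-point LDP and found limit shapes for deviations larger than the hyperbolic ones considered here.

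For colored noise, Huang, L\^e and Nualart \cite{HLN} identified the integer exponents when the points stay a bounded distance apart. They treat nonnegative covariances and a class of rough covariances in $d=1$. The existence of one-point exponents of real order $m\ge1$ on spaces with sub-Gaussian heat kernels is proved in \cite{BCCK}. Sharp solvability conditions for fractional noises are studied in \cite{ChH,LHW}.

\subsection*{Outline}
Sections \ref{sec:up} and \ref{sec:low} prove \eqref{eq:laplace} for continuous, compactly supported $R$. Section \ref{sec:cont} shows that the moments depend continuously on the endpoints and on the noise. Section \ref{sec:proofs} contains the proofs of the results above. The appendices supply moment bounds and a correlation inequality.

\section{The upper bound}\label{sec:up}
Call the noise \emph{finite range} if $R$ is continuous and compactly supported. The goal of this section is the following.

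\begin{prop}\label{prop:up}
For a finite range noise, $\limsup_{T\to\infty}\Gamma_T\le\Gamma$.
\end{prop}

\subsection{The Feynman--Kac formula}
Let $W(u):=(2\pi|u|)^{d/2}e^{-\pp(u)}Z(u)$ be the solution divided by the heat kernel. Suppose that $\mu$ is finite, and put $\sigma^2:=R(0)$. The integrals $H(B)=\int\xi(d\tau,B_\tau)$ along continuous curves $B$ are centered Gaussian variables with covariance
\[
Q_R(B,B'):=\int R(B_\tau-B'_\tau)\,d\tau,
\]
where the integral runs over the common times. Let $\bE_u$ denote expectation for a Brownian bridge $B$ joining the endpoints of $u$. Then
\[
W(u)=\bE_u[\cE(B)],\qquad\cE(B):=e^{H(B)-\sigma^2|u|/2}.
\]
Adding a common linear function to all curves does not change $Q_R$, so the law of $W(u)$ depends only on $|u|$. Jensen's inequality gives
\begin{equation}\label{eq:crude}
\E[W(u)^p]\le e^{p(p-1)\sigma^2|u|/2},\qquad p\in\R\setminus(0,1).
\end{equation}
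If $s<\tau<t$ and $\pi$ is the law of $B_\tau$ under $\bE_u$, then
\begin{equation}\label{eq:semi}
W(u)=\int W(s,y;\tau,z)\,W(\tau,z;t,x)\,\pi(dz).
\end{equation}

For the rest of Sections \ref{sec:up} and \ref{sec:low}, the noise is finite range.

\begin{lem}\label{lem:I}
We have $\Lambda(m)\le\sigma^2m^2/2$ and $\Lambda(m)/m\to\infty$ as $m\to\infty$. Consequently $I(a)\ge a^2/(2\sigma^2)$ on $\R$, and $I$ is finite, continuous and strictly increasing on $[0,\infty)$, with $I(0)=0$.
\end{lem}

\begin{proof}
Let $|u|=t$. The variable $\log W(u)$ is $\sigma\sqrt t$-Lipschitz in Cameron--Martin directions. By Jensen's inequality and Gaussian concentration,
\[
0\le\log\E[W(u)^m]-m\,\E\log W(u)\le\sigma^2m^2t/2 .
\]
So $t^{-1}\E\log W(u)$ is bounded, and any limit point $c$ satisfies $0\le\lambda(m)-cm\le\sigma^2m^2/2$. This forces $c=\lambda_0$.

For a positive integer $m$ we have $\E[W^m]=\bE\exp(\sum_{a<b}Q_R(B^a,B^b))$, with $m$ independent bridges from $0$ to $0$. Confine them to a ball so small that $R\ge\sigma^2/2$ on its double. This gives $\lambda(m)\ge\sigma^2m(m-1)/4-Cm$. The claims on $I$ follow by convexity.
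\end{proof}

\subsection{A subsequential rate function}
Put $g_T(u):=T^{-1}\log W(Tu)-\lambda_0|u|$, so that
\[
h_T(u)=g_T(u)+\pp(u)+\lambda_0|u|+o(1)
\]
with a deterministic error. By Lemma \ref{lem:two}, the fields $g_T$ are exponentially tight in $C(\U)$, with the topology of locally uniform convergence. An exponentially tight sequence on a Polish space has a subsequence that satisfies an LDP with a good rate function \cite[Lemma 4.1.23]{DZ}.

It therefore suffices to prove Propositions \ref{prop:up} and \ref{prop:low} along a sequence $T\to\infty$ for which $g_T$ satisfies an LDP with speed $T$ and good rate function $J$. Fix such a sequence. For $g\in C(\U)$ we always write $e:=g+\pp$. By \eqref{eq:crude}, Varadhan's lemma \cite[Theorem 4.3.1]{DZ} applies and gives
\begin{equation}\label{eq:var}
\lim_T\Gamma_T=\sup_g\big\{f\big((e(u_i)+\lambda_0|u_i|)_{i=1}^n\big)-J(g)\big\}.
\end{equation}

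For segments $v_1,\dots,v_k$ let $J_{\vec v}(\vec a):=\inf\{J(g):g(v_j)=a_j\text{ for all }j\}$. This is the rate function of $(g_T(v_j))_j$, and the infimum is attained when it is finite. Call the segments \emph{$r$-separated} if any two of them either have time intervals with disjoint interiors, or have the same time interval and are at least $3r$ apart at each time. Set
\[
M(r,\delta):=\frac{2r^2}{d\delta}-2\sigma^2\delta .
\]

\begin{lem}\label{lem:J}
(a) For $v\in\U$ and $m\in\R$, we have $\sup_a\{ma-J_v(a)\}=|v|\Lambda(m)$. In particular $J_v(a)\ge|v|I(a/|v|)$.

(b) If $v_1,\dots,v_k$ are $r$-separated, all $|v_j|\le\delta$, and $M:=M(r,\delta)>0$, then
\[
J_{\vec v}(\vec a)\wedge M=\Big(\sum_jJ_{v_j}(a_j)\Big)\wedge M .
\]
If the time intervals have disjoint interiors, this holds with $M=\infty$.

(c) If $J(g)<\infty$ and $s<\tau<t$, then $e(s,y;t,x)=\max_z\{e(s,y;\tau,z)+e(\tau,z;t,x)\}$.
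\end{lem}

\begin{proof}
Part (a) is Varadhan's lemma.

For the other parts, define $W^r(Tv)$ by restricting the Feynman--Kac formula to bridges that stay within $rT$ of the segment $Tv$. The remaining bridges have probability at most $2de^{-2r^2T/(d|v|)}$. For each fixed $B$, the Cauchy--Schwarz inequality and \eqref{eq:crude} give $\E[\cE(B)/W(Tv)]\le e^{2\sigma^2T|v|}$. Markov's inequality applied to $(W-W^r)/W$ yields
\begin{equation}\label{eq:tube}
\PP\big(W^r(Tv)<\tfrac12W(Tv)\big)\le4d\,e^{-TM(r,|v|)}.
\end{equation}

(b) Define $g_T^r$ like $g_T$, with $W^r$ in place of $W$. Outside an event of probability $O(e^{-TM})$, we have $|g^r_T(v_j)-g_T(v_j)|\le T^{-1}\log2$ for all $j$. Hence
\[
J_{\vec v}(\vec a)\wedge M=\lim_{\e\to0}\lim_T\ M\wedge\Big(-\frac1T\log\PP\big(|g^r_T(v_j)-a_j|<\e\text{ for all }j\big)\Big),
\]
where the inner limit may be read as either $\liminf$ or $\limsup$. The same identity holds for each $v_j$ alone. Once $rT$ exceeds the range of $R$, the variables $g_T^r(v_j)$ are independent, and the probability factorizes. This proves the first claim. For the second, let $r\to\infty$.

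(c) Let $u=(s,y;t,x)$ and $e_T:=g_T+\pp$. Identity \eqref{eq:semi} reads
\[
e^{Te_T(u)}=cT^{d/2}\int e^{T(e_T(s,y;\tau,z)+e_T(\tau,z;t,x))}dz,
\]
with $c$ independent of $T$. Take $r$ with $M(r,|u|)>J(g)$. Let $D$ be the closed ball of radius $r$ around the position of $u$ at time $\tau$. By \eqref{eq:tube}, the set $D$ carries at least half of the integral, except with probability $4de^{-TM(r,|u|)}$.

By the LDP lower bound, every neighborhood of $g$ has larger probability than this for large $T$. So with positive probability $D$ carries half of the integral while $|e_T-e|<\e$ at $u$ and at all the segments involved for $z\in D$. Laplace's method shows that $e(u)$ is within $3\e$ of the maximum over $z\in D$. This holds for all $\e>0$ and all large $r$.
\end{proof}

\subsection{Densities along paths}
The \emph{chord} of a path $\eta$ over $[a,b]$ is the segment $(a,\eta(a);b,\eta(b))$. Paths may meet on complicated sets of times, and the next lemma deals with this.

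\begin{lem}\label{lem:part}
Let $\eta_1,\dots,\eta_k$ be paths with domains in a compact interval $S$, and let $\e>0$. There are $r>0$ and a compact set $\cK\subset S$ with $|S\setminus\cK|<\e$ such that every partition of $S$ has a refinement with the following properties.
\begin{enumerate}
\item It contains the endpoints of the domains. Certain of its intervals, called good, cover $\cK$ up to a finite set.
\item Two paths defined on a good interval $A$ either agree on $A\cap\cK$ and have the same chord over $A$, or differ everywhere on $A\cap\cK$ and have chords that stay at least $3r$ apart.
\end{enumerate}
\end{lem}

We call such a refinement \emph{adapted}, and we call the distinct chords over good intervals the \emph{good chords}. They are $r$-separated. For almost every $\tau\in\cK$, the good chords present at time $\tau$ correspond bijectively to the distinct points $\eta_j(\tau)$.

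\begin{proof}
Let the pattern at time $\tau$ record which paths are defined at $\tau$ and which of these coincide. There are finitely many patterns. By inner regularity, we can take $\cK$ to be a disjoint union of compact sets, one for each pattern, avoiding the endpoints of the domains. By compactness there is $r>0$ such that distinct positions at any time in $\cK$ are at least $5r$ apart.

Refine the given partition so that it contains the endpoints of the domains, each interval meets at most one of these compact sets, and each path oscillates by less than $r$ on each interval. Then add the first and last point of $\cK$ in each interval. When these two points differ, declare the interval between them good.
\end{proof}

\begin{lem}\label{lem:dens}
Let $J(g)<\infty$. To each path $\eta$ one can attach an integrable function $\rho_\eta$ on its domain with the following properties.

(a) For every $u\in\U$, we have $e(u)=\max_{\eta\sim u}\int(\rho_\eta-\frac12|\dot\eta|^2)\,d\tau$.

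(b) Almost everywhere on $\{\eta=\eta'\}$, we have $\rho_\eta=\rho_{\eta'}$.

(c) Given paths $\eta_1,\dots,\eta_k$, let $\rho^g(\tau,\eta_j(\tau)):=\rho_{\eta_j}(\tau)$, and let $\rho^g:=0$ off their graphs. Then $\cI(\rho^g)\le J(g)$.

(d) We have $g\ge0$ and $\rho_\eta\ge0$.

(e) Suppose that $\psi\in L^1$ and $e(a,\eta(a);b,\eta(b))\ge\int_a^b(\psi-\frac12|\dot\eta|^2)\,d\tau$ for all $a<b$. Then $\rho_\eta\ge\psi$ almost everywhere.
\end{lem}

\begin{proof}
Let $\Pi$ be a partition of the domain of $\eta$. On an interval of $\Pi$ with chord $v$, put $\rho^\Pi_\eta:=g(v)/|v|$, and let $\dot\eta^\Pi$ be the average of $\dot\eta$. Lemmas \ref{lem:I} and \ref{lem:J}(a),(b) give
\begin{equation}\label{eq:L2}
\int(\rho_\eta^\Pi)^2d\tau\le2\sigma^2J(g).
\end{equation}
The step function $X^\Pi:=\rho^\Pi_\eta-\frac12|\dot\eta^\Pi|^2$ equals $e(v)/|v|$ on the interval of $v$. By Lemma \ref{lem:J}(c), it is a supermartingale along any increasing sequence of partitions, with respect to normalized Lebesgue measure. It is uniformly integrable, by \eqref{eq:L2} and because $|\dot\eta^\Pi|^2$ is at most a conditional expectation of $|\dot\eta|^2$.

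Thus $X^\Pi$ converges in $L^1$ along every increasing sequence. It follows that the net $(X^\Pi)$, ordered by refinement, is Cauchy in $L^1$. Since $\dot\eta^\Pi\to\dot\eta$ in $L^2$, we may define $\rho_\eta:=\lim_\Pi\rho_\eta^\Pi$ in $L^1$. Passing to the limit in $X^\Pi$ proves (e).

(a) For $\eta\sim u$ we have $\int X^\Pi\le e(u)$, so it remains to find a path with equality. Bisect repeatedly using Lemma \ref{lem:J}(c). This gives positions at dyadic times such that $\sum_ve(v)=e(u)$ for the chords of each dyadic partition. By \eqref{eq:L2} applied to the piecewise linear interpolations, their energies satisfy
\[
-\sum_v\pp(v)=\sum_vg(v)-e(u)\le\sqrt{2\sigma^2J(g)|u|}-e(u).
\]
So the positions lie on a path $\eta\sim u$. By Lemma \ref{lem:J}(c), $\int X^\Pi=e(u)$ for every partition consisting of dyadic times. The continuity of $e$ extends this to all partitions.

(b) Apply Lemma \ref{lem:part} to $\eta$ and $\eta'$. For adapted $\Pi$ we have $\rho^\Pi_\eta=\rho^\Pi_{\eta'}$ almost everywhere on $\cK\cap\{\eta=\eta'\}$. Take the limit in $\Pi$, and then let $\e\to0$.

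(c) Take $\cK$ and $r$ from Lemma \ref{lem:part}. Choose a sequence of adapted partitions with mesh $\delta\to0$ along which every $\rho^\Pi_{\eta_j}$ converges to $\rho_{\eta_j}$ almost everywhere. Eventually $M(r,\delta)>J(g)$, and then Lemma \ref{lem:J} gives
\[
J(g)\ge\sum_{\text{good chords }v}|v|\,I(g(v)/|v|).
\]
Since $I$ is nonnegative and lower semicontinuous, Fatou's lemma yields $J(g)\ge\int_\cK\sum_xI(\rho^g(\tau,x))\,d\tau$. Let $\e\to0$.

(d) Suppose that $g(u)<-\e<0$. By continuity, the same holds for infinitely many spatial translates of $u$. They are disjoint straight paths $\eta$, and each has $\int\rho_\eta<-\e$ by (a). By Lemma \ref{lem:I}, each has $\int I(\rho_\eta)\ge\e^2/(2\sigma^2|u|)$. This contradicts (c). So $g\ge0$, and hence $\rho_\eta\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}]
Let $J(g)<\infty$. Choose maximizers $\eta_i\sim u_i$ in Lemma \ref{lem:dens}(a), and let $\rho=\rho^g$ be the network that they define. By (b) and (d), every path $\eta$ satisfies $\rho(\tau,\eta(\tau))\le\rho_\eta(\tau)$ almost everywhere, with equality for $\eta=\eta_i$. Hence $\hh_\rho(u_i)=e(u_i)+\lambda_0|u_i|$. Also $\cI(\rho)\le J(g)$ by (c). The proposition now follows from \eqref{eq:var}.
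\end{proof}

\section{The lower bound}\label{sec:low}
We keep the sequence $T$ and the rate function $J$ of Section \ref{sec:up}.

\begin{prop}\label{prop:low}
For a finite range noise, $\liminf_{T\to\infty}\Gamma_T\ge\Gamma$.
\end{prop}

We begin with a single segment. The argument does not require $\lambda$ to be differentiable.

\begin{lem}\label{lem:one}
For $v\in\U$ and $a\ge0$, there is $a'\ge a|v|$ with $J_v(a')\le|v|I(a)$.
\end{lem}

\begin{proof}
For $a=0$, take $g$ with $J(g)=0$ and use Lemma \ref{lem:dens}(d).

Since $J_v$ grows at least quadratically, the supremum in Lemma \ref{lem:J}(a) is attained. Any maximizer is a subgradient of $|v|\Lambda$ at $m$. So $J_v(|v|\Lambda'(m))=|v|I(\Lambda'(m))$ wherever $\Lambda$ is differentiable. By the lower semicontinuity of $J_v$ and the continuity of $I$,
\[
J_v(|v|a_\pm)\le|v|I(a_\pm)\qquad\text{for }a_\pm:=\Lambda'(m\pm),\quad m>0 .
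\]

By Lemma \ref{lem:I}, any $a>0$ lies in one of the intervals $[a_-,a_+]$, and $I$ is affine there. It remains to treat $a=\theta a_-+(1-\theta)a_+$ with $0<\theta<1$. Cut $v$ into collinear pieces $v_-$ and $v_+$ of durations $\theta|v|$ and $(1-\theta)|v|$. By Lemma \ref{lem:J}(b), some $g$ has $g(v_\pm)=|v_\pm|a_\pm$ and $J(g)\le|v|I(a)$. By Lemma \ref{lem:J}(c), $a':=g(v)\ge g(v_-)+g(v_+)=a|v|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Let $\rho$ be a network carried by $\eta_1,\dots,\eta_k$, with $\cI(\rho)<\infty$. By \eqref{eq:var}, it suffices to find $g$ with $J(g)\le\cI(\rho)$ and $e(u)+\lambda_0|u|=\hh_\rho(u)$ for all $u$.

\emph{Step 1.} We find $g$ with $J(g)\le\cI(\rho)$ such that, for all $j$, all $a<b$ in the domain of $\eta_j$, and all $\e>0$,
\begin{equation}\label{eq:plant}
e(a,\eta_j(a);b,\eta_j(b))\ge\int_a^b\Big(\rho(\tau,\eta_j(\tau))-\tfrac12|\dot\eta_j|^2\Big)d\tau-\e .
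\end{equation}
These conditions are closed, and $\{J\le\cI(\rho)\}$ is compact. So it is enough to satisfy finitely many of them, with a common $\e$.

Take $\cK$ and $r$ from Lemma \ref{lem:part} such that $\int_{\cK^c}\sum_x\rho(\tau,x)\,d\tau<\e$. Take an adapted partition that contains the relevant times $a,b$ and whose mesh $\delta$ satisfies $M(r,\delta)>\cI(\rho)$. For a good chord $v$ of $\eta_j$ over $A$, put $a_v:=\int_{A\cap\cK}\rho(\tau,\eta_j(\tau))\,d\tau$. This does not depend on which $\eta_j$ with chord $v$ is used. Lemma \ref{lem:one} and Jensen's inequality give $a_v'\ge a_v$ with
\[
J_v(a'_v)\le|v|I(a_v/|v|)\le\int_{A\cap\cK}I(\rho(\tau,\eta_j(\tau)))\,d\tau .
\]
The sum over the good chords is at most $\cI(\rho)$. By Lemma \ref{lem:J}(b), some $g$ has $J(g)\le\cI(\rho)$ and $g(v)=a_v'$ for every good chord. On all other chords $g\ge0$. Summing over the chords of $\eta_j$ between $a$ and $b$, and using Lemma \ref{lem:J}(c), we obtain \eqref{eq:plant}.

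\emph{Step 2.} Let $g$ satisfy all the conditions \eqref{eq:plant}. Let $\eta$ be any path, and form $\rho^g$ from $\eta_1,\dots,\eta_k,\eta$. By Lemma \ref{lem:dens}(d),(e), we have $\rho^g(\tau,\cdot)\ge\rho(\tau,\cdot)$ for almost every $\tau$. On the other hand,
\[
\cI(\rho^g)\le J(g)\le\cI(\rho)<\infty .
\]
As $I$ is strictly increasing, $\rho^g(\tau,\cdot)=\rho(\tau,\cdot)$ for almost every $\tau$. Thus $\rho_\eta(\tau)=\rho(\tau,\eta(\tau))$ almost everywhere, for every path $\eta$. Lemma \ref{lem:dens}(a) gives $e(u)+\lambda_0|u|=\hh_\rho(u)$.
\end{proof}

\section{A continuity result for the moments}\label{sec:cont}
This section uses neither \eqref{M} nor the rate function $J$. Its main result is Proposition \ref{prop:cont}. We first vary the endpoints for a bounded covariance.

\begin{lem}\label{lem:two}
Let $\mu$ be finite, and let $\mathcal Q\subset\U$ be a compact box. There is $C$ such that
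\begin{equation}\label{eq:two}
\E\big[e^{pT(g_T(u')-g_T(u))}\big]\le e^{CT(1+p^4\|u-u'\|_\infty)},\qquad u,u'\in\mathcal Q,\quad p\in\R,\quad T\ge1 .
\end{equation}
The same bound holds for $h_T$. The fields $g_T$ have continuous versions, and these are exponentially tight in $C(\U)$.
\end{lem}

\begin{proof}
By Jensen's inequality we may assume $|p|\ge1$. We first work in unscaled variables.

Let $u=(s,y;t,x)$ and $u'=(s,y;t,x+w)$, and put $\delta=|w|$. We claim that
\begin{equation}\label{eq:space}
\E[(W(u')/W(u))^p]\le e^{C|u|+Cp^2\delta},
\end{equation}
where $C$ depends only on $\sigma$. By symmetry take $p\ge1$. If $\delta\ge|u|$, use \eqref{eq:crude} and the Cauchy--Schwarz inequality.

If $\delta<|u|$, let $\ell$ go linearly from $0$ to $w$ on $[s,t]$. Let $\phi$ vanish until time $t-\delta$ and then go linearly to $w$. The function $\psi=\ell-\phi$ vanishes at both ends, and $\|\dot\psi\|_2^2\le\delta$. The Cameron--Martin formula gives
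\[
W(u')=\bE_u[\cE(B+\psi+\phi)]=\bE_u[\cE(B)e^{D+G}],
\]
where $D=H(B+\phi)-H(B)$ and $G=\int\dot\psi\cdot dB-\frac12\|\dot\psi\|_2^2$. Given $B$, the variable $D$ is centered Gaussian with variance at most $4\sigma^2\delta$. The variable $G$ is Gaussian with nonpositive mean and variance at most $\delta$. By Jensen's inequality, the left side of \eqref{eq:space} is at most $\E\bE_u[W(u)^{-1}\cE(B)e^{pD}e^{pG}]$. H\"older's inequality for these four factors proves \eqref{eq:space}.

Next let $u'=(s,y;t+\delta,x)$. Apply \eqref{eq:semi} to $u'$ at time $t$. Jensen's inequality, independence, \eqref{eq:crude} and \eqref{eq:space} give
\[
\E[(W(u')/W(u))^p]\le e^{C|u|+Cp^2\delta}\int e^{Cp^2|z-x|}\pi(dz)\le2^de^{C|u|+C'p^4\delta}.
\]
Here $\pi$ is Gaussian, with covariance at most $\delta$ and mean at distance $\delta|x-y|/|u'|$ from $x$. So $C'$ is bounded when the slope of $u'$ is bounded. The initial point is treated symmetrically.

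To obtain \eqref{eq:two}, rescale, change one coordinate at a time, and use H\"older's inequality. The bound is unaffected, up to the value of $C$, by adding a deterministic function that is Lipschitz on $\mathcal Q$ uniformly in $T$. This covers both the term $\lambda_0|u|$ and the difference $h_T-g_T$.

If $\|u-u'\|_\infty\le\delta$, the choice $p=\pm\delta^{-1/4}$ gives
\[
\PP\big(|g_T(u)-g_T(u')|>a\delta^{1/4}\big)\le2e^{(C-a)T}.
\]
Kolmogorov's criterion provides a continuous version. Now take $a=M+j$ for the $O(2^{(2d+2)j})$ pairs of neighbors in the $j$-th dyadic grid of $\mathcal Q$, and use \eqref{eq:crude} at one point. By chaining, for $T\ge2d+2$ the $C^{1/5}(\mathcal Q)$ norm of $g_T$ is at most $C(1+M)$, except with probability $Ce^{(C-M)T}$. Cover $\U$ by the interiors of countably many boxes, let $M$ grow with the box, and apply the Arzel\`a--Ascoli theorem.
\end{proof}

Write $\Gamma_T(R,\vec u)$ to display the covariance and the endpoints. Let $R_K$ be the covariance with spectral measure $\mathbf 1_{\{|k|\le K\}}\mu$.

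\begin{prop}\label{prop:cont}
Assume \eqref{A} and fix a Lipschitz $f$. The following hold uniformly in $T\ge1$ and in $\vec u$ in compact subsets of $\U^n$.

(a) If $R$ and $R^{(j)}$ are bounded continuous covariances and $R^{(j)}\to R$ uniformly, then $\Gamma_T(R^{(j)},\vec u)\to\Gamma_T(R,\vec u)$.

(b) As $K\to\infty$, we have $\Gamma_T(R_K,\vec u)\to\Gamma_T(R,\vec u)$.

(c) As $\vec u\,'\to\vec u$, we have $\Gamma_T(R,\vec u\,')\to\Gamma_T(R,\vec u)$.
\end{prop}

\begin{proof}
Mollification approximates $f$ uniformly, so we may assume that $f$ is smooth with bounded first and second derivatives $f_i$ and $f_{ij}$. Put
\[
W_i:=W(Tu_i),\qquad F:=e^{Tf(h_T(u_1),\dots,h_T(u_n))},\qquad\tilde\E[Y]:=\E[FY]/\E[F].
\]
Up to a deterministic factor, $F$ lies between $\prod_i(W_i\vee W_i^{-1})^{-L}$ and $\prod_i(W_i\vee W_i^{-1})^{L}$, where $L$ is the Lipschitz constant. Hence
\begin{equation}\label{eq:tilt}
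\tilde\E[Y]\le e^{CT}\|Y\|_2 .
\end{equation}
The constant is uniform over the noises used below, by \eqref{eq:crude} and Lemma \ref{lem:mom}.

We use Kahane's interpolation \cite{Ka}. Let $\xi^0$ and $\xi^1$ be independent noises with bounded continuous covariances $R^0$ and $R^1$. The noise $\sqrt{1-\theta}\,\xi^0+\sqrt\theta\,\xi^1$ has covariance $R^\theta:=R^0+\theta V$, where $V:=R^1-R^0$. For independent bridges $B$ and $B'$, write
\[
\langle X\rangle_{ij}:=(W_iW_j)^{-1}\,\bE_{Tu_i}\otimes\bE_{Tu_j}[\cE(B)\cE(B')X(B,B')].
\]
Gaussian integration by parts gives $\frac d{d\theta}\E F=\frac12\sum_{i,j}\E[W_iW_j\,\partial_{W_i}\partial_{W_j}F\,\langle Q_V\rangle_{ij}]$. In other words,
\begin{equation}\label{eq:interp}
\frac d{d\theta}\Gamma_T(R^\theta,\vec u)=\frac1{2T}\sum_{i,j}\tilde\E\Big[\big(f_if_j+T^{-1}f_{ij}-\mathbf 1_{\{i=j\}}f_i\big)\langle Q_V\rangle_{ij}\Big].
\end{equation}
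Since $|Q_V|\le CT\|V\|_\infty$, this proves (a).

For (b), take $R^0=R_K$ and $R^1=R_{K'}$ with $K'>K$. The spectral measure of $R^\theta$ is at most $\mu$, and that of $V$ is at most $\mathbf 1_{\{|k|>K\}}\mu$. For any $p>0$, Jensen's inequality, \eqref{eq:tilt} and Lemma \ref{lem:mom} give
\[
e^{p\tilde\E\langle|Q_V|\rangle_{ij}}\le\tilde\E\langle e^{p|Q_V|}\rangle_{ij}\le e^{CT}\big\|\bE_{Tu_i}\otimes\bE_{Tu_j}[\cE(B)\cE(B')e^{p|Q_V|}]\big\|_4 .
\]
The fourth power of this norm is an expectation over eight independent bridges. Its integrand is a product of $28$ factors $e^{Q_{R^\theta}}$ and four factors $e^{p|Q_V|}$. By H\"older's inequality and Lemma \ref{lem:exp}, it is at most $e^{CT}$ as soon as $K\ge K(32p)$, with $C$ independent of $p$.

Now \eqref{eq:interp} gives $|\Gamma_T(R_K,\vec u)-\Gamma_T(R_{K'},\vec u)|\le C/p$ for such $K$. By Lemma \ref{lem:mom} and uniform integrability, we can let $K'\to\infty$ with $T$ fixed. Since $p$ is arbitrary, (b) follows.

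By (b), it suffices to prove (c) for finite $\mu$. Let $F'$ correspond to $\vec u\,'$, and let $\delta=\|\vec u\,'-\vec u\|_\infty$ be small. For $p\ge1$, Jensen's inequality, \eqref{eq:tilt}, H\"older's inequality and Lemma \ref{lem:two} give
\[
\Gamma_T(R,\vec u\,')-\Gamma_T(R,\vec u)\le\frac1{pT}\log\tilde\E[(F'/F)^p]\le\frac Cp(1+p^4\delta).
\]
Take $p=\delta^{-1/4}$, and then exchange $\vec u$ and $\vec u\,'$.
\end{proof}

\section{Proof of the theorems and their corollaries}\label{sec:proofs}
The next two lemmas are deterministic. They use only that $\lambda$ is finite and convex with $\lambda(0)=0$.

\begin{lem}\label{lem:trunc}
Let $L>0$, and let $\Psi$ be a function of networks with $|\Psi(\rho)-\Psi(\rho')|\le L\|\rho-\rho'\|$. Then $\sup_\rho\{\Psi(\rho)-\cI(\rho)\}$ can be restricted to networks with $\rho\le a_L:=\Lambda'(L+)$. Moreover, $\Gamma$ is continuous under convergence of $\lambda_0$ and locally uniform convergence of $\Lambda$.
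\end{lem}

\begin{proof}
For $a\ge0$, convexity gives
\[
I^L(a):=\max_{0\le m\le L}\{ma-\Lambda(m)\}=I(a\wedge a_L)+L(a-a_L)_+ .
\]
Define $\cI^L$ from $I^L$ as in \eqref{eq:hrho}. Then
\[
\Psi(\rho)-\cI(\rho)\le\Psi(\rho)-\cI^L(\rho)\le\Psi(\rho\wedge a_L)-\cI(\rho\wedge a_L).
\]
This proves the first claim, and it shows that $\cI$ may be replaced by $\cI^L$ in the supremum.

Since $|\hh_\rho-\hh_{\rho'}|\le\|\rho-\rho'\|$, this applies to $\Gamma$. In $\Gamma$ we may also assume that $\rho$ is carried by $n$ paths $\eta_i\sim u_i$. Indeed, restricting $\rho$ to nearly optimal paths changes each $\hh_\rho(u_i)$ arbitrarily little and does not increase $\cI^L$. For such networks, changing $\Lambda$ by at most $\e$ on $[0,L]$ changes $\cI^L$ by at most $\e\sum_i|u_i|$. The dependence of $\hh_\rho$ on $\lambda_0$ is explicit.
\end{proof}

\begin{lem}\label{lem:gamma}
If all $m_i>0$, then $\gamma_1=\gamma_2$. If also $u_i=(0,0;t_i,x_i)$, then $\gamma_2=\gamma_3=\gamma_4$.
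\end{lem}

\begin{proof}
As $m_i>0$, the number $\gamma_1$ is a joint supremum over $\rho$ and paths $\eta_i\sim u_i$. Fix the paths and optimize $\rho$ pointwise. Off the paths, the best value is $0$. At a cluster $\cl$, the expression $m_\cl(\lambda_0+a)-I(a)$ has maximum $\lambda(m_\cl)$, attained at $a=\Lambda'(m_\cl+)\ge0$. The result is $\cA(\vec\eta)$, so $\gamma_1=\gamma_2$.

To prove $\gamma_3\le\gamma_2$, take $\cT$ and $(\tau_\cl,z_\cl)$ with a finite objective in \eqref{eq:g3}. Let $\eta_i$ run through the straight steps $(\tau_\cl,z_\cl)$, $\cl\ni i$, from the largest $\cl$ to the smallest. All members of $\cl$ make the step $\cl$ together. Further coincidences only increase $\cA$, because $\lambda$ is superadditive on $[0,\infty)$.

To prove $\gamma_1\le\gamma_3$, fix $\rho$ and choose paths $\eta_i$ that are $\e$-optimal for $\hh_\rho(u_i)$. For $i=2,\dots,n$ in turn, find the last time at which $\eta_i$ meets some $\eta_j$ with $j<i$, and replace $\eta_i$ by $\eta_j$ up to that time. An initial piece of a $j\e$-optimal path is $j\e$-optimal between its own endpoints, so the new $\eta_i$ is $i\e$-optimal. By the first paragraph,
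\[
\sum_im_i\hh_\rho(u_i)-\cI(\rho)\le\cA(\vec\eta)+n\e\sum_im_i .
\]
Any two of the new paths agree on an initial interval and never meet afterwards. So the clusters that occur, together with the singletons, form a tree, and each cluster exists during an interval of time. Let $\tau_\cl$ and $z_\cl$ be its duration and displacement, both zero if $\cl$ does not occur. The Cauchy--Schwarz inequality gives $\cA(\vec\eta)\le\gamma_3$.

Finally, fix $\cT$, and let $S_\cl$ be the closed convex set defined by the constraint $\cl$ in \eqref{eq:g4}. These sets have a common interior point. Hence the infimum of a linear form $\ell$ over $\bigcap_\cl S_\cl$ is the supremum of $\sum_\cl\inf_{S_\cl}\ell_\cl$ over decompositions $\ell=\sum_\cl\ell_\cl$ \cite[Corollary 16.4.1]{Ro}. We have $\inf_{S_\cl}\ell_\cl=-\infty$ unless $\ell_\cl=\sum_{i\in\cl}(\tau_\cl\alpha_i+z_\cl\cdot\beta_i)$ with $\tau_\cl\ge0$. In that case the infimum is $\tau_\cl\lambda(m_\cl)-m_\cl|z_\cl|^2/(2\tau_\cl)$. So $\gamma_4=\gamma_3$.
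\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:gamma}, only \eqref{eq:laplace} needs proof. Propositions \ref{prop:up} and \ref{prop:low} give it for finite range noise.

The validity of \eqref{eq:laplace} is preserved under the limits in Proposition \ref{prop:cont}(a) and (b). To see this, let $\lambda^{(j)}$ be the exponents of the approximating noises. The proposition with $n=1$ and linear $f$ gives $\lambda^{(j)}\to\lambda$ pointwise, and by convexity locally uniformly. For $n=1$ and $m<0$, the supremum in \eqref{eq:g1} is attained at $\rho=0$, so $\lambda^{(j)}(m)=m\lambda^{(j)}_0$. Hence $\lambda_0^{(j)}\to\lambda_0$. Now the values $\Gamma$ converge by Lemma \ref{lem:trunc}, while the values $\Gamma_T$ converge uniformly in $T$.

Let $\mu_0:=e^{-|k|^2}\mu$. Approximating $e^{|k|^2}\mathbf 1_{\{|k|\le K\}}$ in $L^1(\mu_0)$ by trigonometric polynomials, we see that $R_K$ is a uniform limit of linear combinations of translates of $\hat\mu_0$. By \eqref{M}, $R_K$ vanishes at infinity.

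Choose a real, continuous, compactly supported, positive definite $\chi$ with $\chi(0)=1$. The finite range covariances $R_K\,\chi(\cdot/j)$ converge uniformly to $R_K$. So \eqref{eq:laplace} holds for $R_K$ for all large $K$, and therefore for $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Choose $z_j$ with $|z_j|\to\infty$ along which the integral in \eqref{M} stays away from $0$. After passing to a subsequence, $e^{\mathbf ik\cdot z_j}$ converges weak-$*$ in $L^\infty(\mu)$ to some $\psi\ne0$. For $j'=j'(j)$ large enough, the differences $w_j:=z_{j'}-z_j$ satisfy $|w_j|\to\infty$ and $e^{\mathbf ik\cdot w_j}\to|\psi|^2$ weak-$*$. Put $\nu_K:=\mathbf 1_{\{|k|\le K\}}|\psi|^2\mu$. Then $R_K(w_j+\cdot)\to\hat\nu_K$ pointwise and boundedly.

Let $U_w(t):=\E[Z(0,0;t,0)^mZ(0,w;t,w)^m]$, and let $U^K_w$ be the same quantity for $R_K$. With $2m$ independent bridges $B^a,\tilde B^a$ from $0$ to $0$,
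\[
\lim_jU_{w_j}^K(t)=(2\pi t)^{-md}\,\bE[e^{X_K+Y_K}],
\]
where
\[
X_K:=\sum_{a<b}\big(Q_{R_K}(B^a,B^b)+Q_{R_K}(\tilde B^a,\tilde B^b)\big),\qquad Y_K:=\sum_{a,b}Q_{\hat\nu_K}(\tilde B^a,B^b).
\]
Fix $K_0$ with $\nu_{K_0}\ne0$. Confining the bridges to a small ball gives $\bE e^{Y_{K_0}}\ge e^{(cm^2-Cm)t}$ for $t\ge1$, with $c>0$. Fix $m$ such that $cm^2-Cm\ge1$.

For $K\ge K_0$, the functionals $X_K$, $Y_{K_0}$ and $Y_K-Y_{K_0}$ belong to the class in Lemma \ref{lem:gin}. Hence $\bE e^{X_K+Y_K}\ge e^t\,\bE e^{X_K}$. By Lemma \ref{lem:mom} and stationarity, $U^K_w(t)\to U_w(t)$ uniformly in $w$. Therefore
\begin{equation}\label{eq:gain}
\liminf_jU_{w_j}(t)\ge e^t\,\E[Z(0,0;t,0)^m]^2,\qquad t\ge1 .
\end{equation}

The function $U^K_w(t)$ is a diagonal value of the symmetric kernel of a Schr\"odinger semigroup on $\R^{2md}$. By the Cauchy--Schwarz inequality it is log-convex in $t$, and so is its limit $U_w$. Also $\sup_wU_w(1)<\infty$ by H\"older's inequality. For $1<t\le T$ we have
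\[
\log U_w(t)\le\frac{T-t}{T-1}\log U_w(1)+\frac{t-1}{T-1}\log U_w(T).
\]
Take $w=w_j$ and $T=T_j:=|w_j|/A$, with $A$ fixed. Let $j\to\infty$ and then $t\to\infty$. By \eqref{eq:gain},
\[
\liminf_jT_j^{-1}\log U_{w_j}(T_j)\ge2\lambda(m)+1 .
\]
Along a subsequence, $w_j/T_j\to x$ with $|x|=A$. By Proposition \ref{prop:cont}(c), the $\limsup$ in the theorem is at least $2\lambda(m)+1$.

On the other hand, two paths $\eta_i\sim u_i$ that never meet have $\cA\le2\lambda(m)$. If they meet, one of them travels a distance at least $A/2$, so $\cA\le\lambda(2m)-mA^2/8$. For large $A$ we conclude that $\gamma_1=\gamma_2=2\lambda(m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
(a) In \eqref{eq:g3}, both singletons have the same duration $\tau\in[0,t]$. Optimizing the position of the branch point gives
\[
\gamma_3=t\lambda(m_1+m_2)-\frac{|m_1x_1+m_2x_2|^2}{2t(m_1+m_2)}-\min_{0\le\tau\le t}\Big\{\kappa\tau+\frac{\bar m|x_1-x_2|^2}{2\tau}\Big\}.
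\]
Evaluating the minimum gives the formula.

(b) By \cite[Theorem 1.1]{DT}, $\lambda(m)=(m^3-m)/24$ for all $m>0$. Let $\vec b$ satisfy the constraints in \eqref{eq:white}. The intervals $A_i$ with center $b_i$ and length $m_i$ then do not overlap. For every $\cl$ and $w\in\R$,
\begin{equation}\label{eq:calib}
\frac{m_\cl^3}{24}\le\frac12\int_{\bigcup_{i\in\cl}A_i}(a+w)^2da=\sum_{i\in\cl}\Big(\frac{m_i}2(b_i+w)^2+\frac{m_i^3}{24}\Big),
\end{equation}
with equality if the union is an interval centered at $-w$. At almost every time, the paths in a cluster have a common velocity $w$. Summing \eqref{eq:calib} over clusters and integrating shows that $\cA(\vec\eta)$ is at most the objective in \eqref{eq:white}.

For the converse we use the clusters of \cite{Ts,Lin}. Start particles of mass $m_i$ at $x_i$ with velocities $\phi_i=\frac12(\sum_{j>i}m_j-\sum_{j<i}m_j)$. Let them stick together on collision, conserving momentum, and call their trajectories $\zeta_i$. Set
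\[
b_i:=\phi_i-\zeta_i(t)/t,\qquad\eta_i(t-s):=\zeta_i(s)-s\zeta_i(t)/t .
\]
Then $\eta_i\sim u_i$, and $b_i-b_{i+1}=\frac12(m_i+m_{i+1})+(\zeta_{i+1}(t)-\zeta_i(t))/t$, so $\vec b$ is admissible.

Consider a group of particles that is stuck together at time $s$. Its intervals $A_i$ form a single interval. The center is the mass-weighted mean of the $b_i$, which equals $-\dot\eta_i(t-s)$ by conservation of momentum. So \eqref{eq:calib} is an equality for every such group. Further coincidences among the $\eta_i$ only increase $\cA$. Thus $\cA(\vec\eta)$ is at least the objective at $\vec b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:data}]
Let $\gamma^\varphi(\vec m)$ be the claimed limit, and put $u_{i,y}:=(0,y;t_i,x_i)$. Tile $[-A,A]^d$ by cubes of side $\delta$, with a set of centers $Y$ that contains $0$. Put $X_i:=\max_{y\in Y}e^{T\varphi(y)}Z_T(u_{i,y})$. By \eqref{eq:laplace}, $T^{-1}\log\E\prod_iX_i^{m_i}$ tends to the number $\gamma^Y(\vec m)$ obtained from $\gamma^\varphi(\vec m)$ by restricting $y$ to $Y$.

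By Lemma \ref{lem:trunc}, in both suprema we may take $\rho\le a_L$, where $L=1+\sum_i|m_i|$. For such $\rho$, the function $y\mapsto\hh_\rho(u_{i,y})-\pp(u_{i,y})$ is bounded uniformly in $\rho$. It is also locally equicontinuous: moving the starting point by $\delta$ and correcting a nearly optimal path over a time $\delta$ costs $O(\sqrt\delta)$. So $\gamma^Y\to\gamma^\varphi$ as $A\to\infty$ and $\delta\to0$. Moreover, $\gamma^\varphi$ is finite and convex in $\vec m$, hence continuous.

Fix $p\ge1$ and $\e>0$. We claim that, for $A$ large, then $\delta$ small, then $T$ large,
\begin{equation}\label{eq:ratio}
\|Z^\varphi_{T,i}/X_i\|_p+\|X_i/Z^\varphi_{T,i}\|_p\le e^{\e T}.
\end{equation}
By Lemma \ref{lem:mom}, $\|Z_T(u_{i,y})/Z_T(u_{i,0})\|_p\le e^{T(C+\pp(u_{i,y}))}$. So the part of the integral outside $[-A,A]^d$ contributes at most $1$ to the first norm when $A$ is large. By Proposition \ref{prop:cont}(c) with $f(a,a')=p(a-a')$, we have $\|Z_T(u_{i,y})/Z_T(u_{i,y'})\|_p\le e^{\e T/2}$ for $y,y'$ in the same cube when $\delta$ is small. Minkowski's inequality now bounds the first norm. For the second, bound $X_i$ by the sum over $Y$, keep only the corresponding cube in each denominator, and apply Jensen's inequality. This proves \eqref{eq:ratio}.

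For every $q>1$, H\"older's inequality and \eqref{eq:ratio} show that all limit points of $T^{-1}\log\E\prod_i(Z_{T,i}^\varphi)^{m_i}$ lie between $q\gamma^\varphi(\vec m/q)$ and $q^{-1}\gamma^\varphi(q\vec m)$. Let $q\downarrow1$.
\end{proof}

\appendix
\section{Moment bounds}\label{app:mom}
We first explain why \eqref{A} is necessary. With $B$ a bridge on $[0,t]$, the second Wiener chaos of $W(0,0;t,0)$ has variance
\[
\int_{0<s<s'<t}\iint e^{-\operatorname{Var}(k'\cdot B_s+k\cdot B_{s'})}\mu(dk)\,\mu(dk')\,ds\,ds' .
\]
The variance in the exponent is at most $s|k+k'|^2+(s'-s)|k|^2$. So this expression is at least a positive multiple of the integral in \eqref{A}. For the rest of this appendix we assume \eqref{A}.

\begin{lem}\label{lem:exp}
For each $p>0$ there are $\delta>0$ and $K(p)<\infty$ with the following property. For every finite symmetric measure $\nu\le\mu$, every $u\in\U$ and every deterministic continuous curve $\phi$,
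\[
\bE_u\big[e^{p|Q_{\hat\nu}(B,\phi)|}\big]\le2^{1+d/2+|u|/\delta}.
\]
If $\nu$ vanishes on $\{|k|\le K(p)\}$, the bound holds with $\delta=1$.
\end{lem}

\begin{proof}
We use a John--Nirenberg argument. Define $N=N_\delta(\nu)$ by
\[
N^2:=2\int_{0<s<s'<\delta}\iint e^{-s|k+k'|^2/2-(s'-s)|k|^2/2}\,\nu(dk)\,\nu(dk')\,ds\,ds' .
\]
By \eqref{A} and dominated convergence, $N_\delta(\mu)\to0$ as $\delta\to0$, and $N_1(\mathbf 1_{\{|k|>K\}}\mu)\to0$ as $K\to\infty$. So it suffices to prove the bound when $0<pN\le1/32$.

Let $\beta$ be a Brownian motion, and put $A_s:=\int_0^s\hat\nu(\beta_\tau-\phi_\tau)\,d\tau$. Writing the second moment in Fourier variables and bounding the phases by $1$ gives $\bE A_s^2\le N^2$ for all $s\le\delta$ and all $\phi$.

If $|A|$ first reaches $4N$ at a time $S\le\delta$, then $|A_\delta|\ge2N$ or $|A_\delta-A_S|\ge2N$. By Chebyshev's inequality and the strong Markov property, each event has probability at most $1/4$. Iterating, $A^*:=\sup_{s\le\delta}|A_s|$ satisfies $\mathbf P(A^*\ge4Nj)\le2^{-j}$. Hence
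\[
\bE e^{2pA^*}\le\sum_{j\ge1}2^{-j}e^{j/4}\le2 .
\]
By the Markov property, the corresponding exponential moment over any interval of length at most $|u|$ is at most $2^{1+|u|/\delta}$.

Absorb the linear part of the bridge into $\phi$. Each half of the centered bridge, read from its endpoint, has density at most $2^{d/2}$ with respect to Brownian motion. The Cauchy--Schwarz inequality for the two halves completes the proof.
\end{proof}

Let $W_K$ be the normalized solution driven by the part of $\xi$ with frequencies $|k|\le K$.

\begin{lem}\label{lem:mom}
For every $p\in\R$ there is $C$ such that
\begin{equation}\label{eq:mom}
\E[W(u)^p]\le e^{C(1+|u|)},\qquad u\in\U,
\end{equation}
for the spectral measure $\mu$ and for all finite symmetric spectral measures $\nu\le\mu$. We have $W_K(u)\to W(u)>0$ almost surely and in $L^p$ for all $1\le p<\infty$. Finally, $\lambda(m)$ exists and is finite for all $m\in\R$.
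\end{lem}

\begin{proof}
First take a finite $\nu$. Write $Q=Q_{\hat\nu}$ and $\bar t=1+|u|$. For a positive integer $p$ we have $\E W^p=\bE\exp(\sum_{a<b}Q(B^a,B^b))$. H\"older's inequality and Lemma \ref{lem:exp} give \eqref{eq:mom} for these $p$, and hence for all $p\ge0$.

For negative powers we follow the argument of Talagrand, as applied to polymers in \cite{CH,MF}. Let $\langle Q\rangle:=W^{-2}\,\bE_u^{\otimes2}[\cE(B)\cE(B')Q(B,B')]$. The Paley--Zygmund inequality gives $\PP(W\ge\frac12)\ge e^{-C\bar t}$. By Jensen's inequality,
\[
\PP\big(W\ge\tfrac12,\ \langle Q\rangle>M\bar t\,\big)\le4e^{-M\bar t}\,\E[W^2e^{\langle Q\rangle}]\le4e^{-M\bar t}\,\bE_u^{\otimes2}[e^{2Q}]\le4e^{(C-M)\bar t}.
\]
So for a large constant $M$, the event $G=\{W\ge\frac12,\ \langle Q\rangle\le M\bar t\}$ has probability at least $e^{-C\bar t}$.

In Cameron--Martin directions, $\log W$ is convex and its gradient has squared norm $\langle Q\rangle$. Hence $\log W\ge-\log2-D\sqrt{M\bar t}$, where $D$ is the Cameron--Martin distance from the noise to $G$. The Gaussian isoperimetric inequality \cite{Bo} gives $\PP(D>\sqrt{2C\bar t}+a)\le e^{-a^2/2}$ for $a\ge0$. This proves \eqref{eq:mom} for $p<0$.

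The family $(W_K)_K$ is a martingale, because disjoint frequency shells carry independent noises. It is bounded in every $L^p$, so it converges. The chaos kernels of $W_K$ are the frequency truncations of those of the It\^o solution, so the limit is $W$. Fatou's lemma gives \eqref{eq:mom} for $\mu$, and in particular $W>0$.

Let $\Phi(t):=\log\E[W(u)^m]$ for $|u|=t$. By \eqref{eq:semi} for $W_K$, Jensen's inequality and independence, and after letting $K\to\infty$, the function $\Phi$ is subadditive if $m\notin(0,1)$ and superadditive if $m\in(0,1)$. By \eqref{eq:mom} with $p=\pm m$, we have $|\Phi(t)|\le C(1+t)$. Fekete's lemma shows that $\Phi(t)/t$ has a finite limit, and this limit is $\lambda(m)$.
\end{proof}

\section{A correlation inequality}
The following is a Gaussian form of Ginibre's inequality \cite{Gi}. Let $B$ be a centered Gaussian process. Let $\mathcal C$ be the class of functionals $\int\cos(\ell(B))\,\varpi(d\ell)$, where $\varpi$ is a finite positive measure on finite linear combinations $\ell$ of coordinates of $B$.

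\begin{lem}\label{lem:gin}
If $X,Y\in\mathcal C$, then $X+Y\in\mathcal C$, $\bE e^X\ge1$ and $\bE e^{X+Y}\ge\bE e^X\,\bE e^Y$.
\end{lem}

\begin{proof}
The identity $2\cos a\cos b=\cos(a+b)+\cos(a-b)$ shows that $\mathcal C$ is closed under products. It is also closed under sums, and hence under exponentiation by the power series. For centered jointly Gaussian $a$ and $b$, we have $\bE\cos a>0$ and
\[
\bE[\cos a\cos b]=\bE[\cos a]\,\bE[\cos b]\cosh(\operatorname{Cov}(a,b))\ge\bE[\cos a]\,\bE[\cos b].
\]
The first fact gives $\bE X\ge0$, so $\bE e^X\ge1$. Integrating the second against the measures that represent $e^X$ and $e^Y$ gives the last claim.
\end{proof}

\end{document}
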